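\documentclass[10pt,twocolumn,aps,pre]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Cavities in Which the Quantum Ideal Gas Law Is Exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum particle in a circular or square billiard obeys the ideal gas law (IGL) in every eigenstate, if temperature is defined by equipartition and pressure is averaged over the wall. Its failure in other billiards has been attributed to anisotropy. We determine all convex cavities in which the law is exact, in every dimension and with no smoothness assumption: they are the cavities circumscribed about a ball. The proof rests on an equation of state. At high temperature the leading deviation from the IGL is the thermal wavelength times a geometric deficit, whether the classical motion is regular or chaotic. For convex cavities the deficit controls the square of a distance from the circumscribed shapes, so every other convex cavity has a systematic excess of pressure. The equation of state also holds for nonconvex billiards with corners and holes. The disc is the only piecewise smooth billiard without outward corners in which the IGL is exact, and the ball is the only such three-dimensional cavity with a smooth connected wall.
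\end{abstract}

\maketitle

\section{Introduction}

A confined quantum particle pushes on the walls of its container, and its kinetic energy defines a temperature. The ideal gas law (IGL) can therefore be tested on a single wave function. Rivas, Vergini, Ermann and Carlo \cite{Rivas} did this for planar billiards. With the pressure averaged uniformly over the wall, they found the law exact in the circle and the square. In rectangles and in the Bunimovich stadium their numerical results follow it on average, with deviations that they relate to anisotropy. Holm \emph{et al.} \cite{Holm} have since made related tests in Sinai billiards.

Several theorems bear on these observations. Rellich's identity \cite{Rellich} gives the exact law for a suitably weighted pressure, called $P_2$ in Ref.~\cite{Rivas}. For the uniform average, exactness follows from work of Christianson on simplices \cite{Christianson} and of M\'etras on polytopes circumscribed about a ball \cite{Metras}. In ergodic billiards the law holds asymptotically for a set of eigenstates of density one \cite{GL,HZ}. For smooth walls, spectral averages of the local pressure were expanded by Ozawa \cite{Ozawa} and by B\"acker \emph{et al.} \cite{Backer}. The latter obtained the curvature term in the plane and also treated corners produced by desymmetrization. These works leave the converse question: \emph{which cavities obey the IGL exactly, and what law governs the deviation in the others?}

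We answer it for \textbf{all convex cavities in all dimensions}. The IGL is exact \textbf{if and only if} the cavity is circumscribed about a ball. Otherwise the deviations have a \textbf{positive} mean at high energy, whose leading term we compute. We obtain the same formula for piecewise smooth nonconvex billiards, and classify the exact cases in two nonconvex families.

For smooth planar walls our formula can also be deduced from Ref.~\cite{Backer} and Weyl's law. The main difficulty lies elsewhere. Every circumscribed convex cavity other than the ball has singular points, and the correction we need is discontinuous under the rounding of edges. We avoid smoothing the correction by means of an exact expression for the force on the wall in terms of Brownian loops.

The loop representation of the partition function goes back to Kac \cite{Kac}, and the use of convex hulls of loops appears in Schaden's work \cite{Schaden}. Our treatment of nonconvex walls adapts Brown's local comparison with a half-space \cite{Brown}. That our deficit is nonnegative for convex bodies follows from the Brunn--Minkowski inequality, and for polygons it is Lhuilier's inequality. Richter and Saor\'in G\'omez \cite{Richter} showed that the isoperimetric quotient is constant along an interval of parallel bodies only for circumscribed bodies. We need this conclusion from the vanishing of one derivative at one point, and obtain it from the stability theorem of Figalli, Maggi and Pratelli \cite{FMP}.

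Section~\ref{sec:cl} introduces the geometry through the classical problem. Section~\ref{sec:q} computes the quantum pressure. Section~\ref{sec:igl} contains the equation of state, the classification and examples, and Sec.~\ref{sec:con} concludes. The longer proofs are in four appendices.

\section{Classical billiards}\label{sec:cl}

A cavity $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded connected open set with Lipschitz boundary. It has volume $V$, wall area $A$ and outward normal $n$, and $\oint$ denotes integration over the wall. In the plane we write $S$ and $L$ for $V$ and $A$. For any point $x_0$, the mean of $(x-x_0)\cdot n$ over the wall is
\begin{equation}
r=dV/A .
\end{equation}

\subsection{Tangential Billiards}

We call a cavity \emph{tangential} if, for some $x_0$,
\begin{equation}
(x-x_0)\cdot n=r\quad\text{almost everywhere on the wall}.
\label{tang}
\end{equation}
A convex tangential cavity is one circumscribed about a ball. Examples are triangles, rhombi, cubes and the convex hull of a ball and a point.

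Consider a classical particle of energy $E$. The bounded quantity $(x-x_0)\cdot p$ grows at the rate $2E$ in flight. A bounce with impulse $\Delta p$ lowers it by $\Delta p\,(x-x_0)\cdot n$. In a tangential cavity the time-averaged pressure therefore satisfies $PAr=2E$. With $k_BT=2E/d$ this is $PV=k_BT$, for each trajectory separately.

\subsection{The Deficit of a Billiard}

We work with two families of cavities. In each we define the rate $M$ at which the wall area changes under a parallel displacement of the wall.

For a \emph{convex} cavity with closure $K$, let
\[
K\ominus Q=\{x:\ x+Q\subset K\}
\]
be the set of positions at which a body $Q$ fits inside. With $B$ the unit ball, set
\begin{equation}
M=\lim_{s\downarrow0}\frac{A(K)-A(K\ominus sB)}{s}.
\label{Mconv}
\end{equation}
Appendix~\ref{app:area} shows that the limit exists and is finite.

By a \emph{piecewise smooth} cavity we mean one of two things. The first is a cavity with smooth wall, in any dimension. Then $M=\oint H$, with $H$ the sum of the principal curvatures. The second is a planar billiard, possibly with holes, bounded by finitely many smooth arcs that meet at interior angles $\alpha_i\in(0,2\pi)$. Then, with $\kappa$ the curvature,
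\begin{equation}
M=\oint\kappa+2\sum_i\cot\frac{\alpha_i}{2}.
\label{Mplane}
\end{equation}
The definitions agree where they overlap, since both satisfy Eq.~(\ref{Fexp}) below. A square has $M=8$, whereas any rounding of its corners gives $M=2\pi$.

The \emph{deficit} of the cavity is the dimensionless number
\begin{equation}
\D=1-\frac{rM}{(d-1)A}.
\label{deficit}
\end{equation}
In the plane $\D=1-2SM/L^2$. For a smooth billiard without holes it is the isoperimetric deficit $1-4\pi S/L^2$.

\section{Quantum billiards}\label{sec:q}

We set $\hbar^2/2m=1$. Let $\varphi_j$ be an orthonormal basis of solutions of $-\nabla^2\varphi_j=E_j\varphi_j$ vanishing on the wall. We write formulas for real $\varphi_j$. Complex eigenfunctions are handled by adding the contributions of their real and imaginary parts.

\subsection{Quantum Temperature and Pressure}

The definitions of Ref.~\cite{Rivas} read, in $d$ dimensions,
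\begin{equation}
k_BT_j=\frac{2E_j}{d},\qquad P_j=\frac1A\oint|\partial_n\varphi_j|^2 .
\end{equation}
The relative deviation from the IGL is
\begin{equation}
\delta_j=\frac{P_jV}{k_BT_j}-1=\frac{r}{2E_j}\oint|\partial_n\varphi_j|^2-1 .
\end{equation}

For a Lipschitz vector field $X$, Rellich's identity is
\begin{align}
\oint X\!\cdot n\,|\partial_n\varphi|^2=\int_\Omega\Big[&2\sum_{a,b}\partial_aX_b\,\partial_a\varphi\,\partial_b\varphi\nonumber\\
&+(E\varphi^2-|\nabla\varphi|^2)\dv X\Big].
\label{rellich}
\end{align}
It is the divergence theorem for the field $2(X\cdot\nabla\varphi)\nabla\varphi+(E\varphi^2-|\nabla\varphi|^2)X$. It remains valid for Lipschitz walls, where $\nabla\varphi$ has nontangential limits and a square-integrable nontangential maximal function \cite{JK,HZ}. The choice $X=x-x_0$ gives
\begin{equation}
\oint(x-x_0)\cdot n\,|\partial_n\varphi|^2=2E .
\label{virial}
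\end{equation}
Hence every eigenstate of a tangential cavity obeys the IGL; this is the argument of Ref.~\cite{Metras}. Choosing a field with $X\cdot n\ge1$ shows that in any cavity the $\delta_j$ are bounded.

To average over eigenstates we use Gibbs weights $e^{-\beta E_j}$ and the thermal wavelength $\Lambda=\sqrt{4\pi\beta}$. Put
\begin{align*}
Z&=\sum_je^{-\beta E_j},& U&=\sum_jE_je^{-\beta E_j},\\
q&=\sum_je^{-\beta E_j}|\partial_n\varphi_j|^2,& F&=\oint q .
\end{align*}
None of these depends on the basis. The Gibbs state has pressure $P=F/AZ$ and equipartition temperature $k_BT=2U/dZ$, so that
\begin{equation}
\frac{PV}{k_BT}=\frac{rF}{2U}.
\label{ratio}
\end{equation}
Throughout, $T$ is this equipartition temperature. The quantity $k_BT$ equals $1/\beta$ only to leading order.

\subsection{Pressure on Piecewise Smooth Walls}

Let $X$ be Lipschitz on $\mathbb R^d$ and $C^1$ near almost every point of the wall. In Appendix~\ref{app:YL} we prove that, for every cavity, as $\Lambda\to0$,
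\begin{equation}
\beta\Lambda^d\oint q\,X\!\cdot n=\oint X\!\cdot n-\frac\Lambda4\oint\dv_{\parallel}X+o(\Lambda),
\label{YL}
\end{equation}
where $\dv_\parallel X=\dv X-n\cdot\partial_nX$. This is a weak form of the Young--Laplace law, with the surface tension known from finite-size effects in ideal gases \cite{Sisman}.

Taking $X=x$ and using Eq.~(\ref{virial}), we obtain for every cavity
\begin{equation}
2\beta\Lambda^dU=dV-\frac\Lambda4(d-1)A+o(\Lambda),
\label{Uexp}
\end{equation}
which also follows from the asymptotics of Ref.~\cite{FL}. The expansion of the force that we want is
\begin{equation}
\beta\Lambda^dF=A-\frac\Lambda4M+o(\Lambda).
\label{Fexp}
\end{equation}
For a smooth wall it is Eq.~(\ref{YL}) with $X$ an extension of $n$.

For a planar billiard with corners, let $t$ be the unit tangent that keeps $\Omega$ on its left. On each arc put $X=n+gt$, with $g$ smooth. We require $g=-\cot(\alpha/2)$ at the initial corner and $g=\cot(\alpha/2)$ at the final one, $\alpha$ being the angle at the corner in question. The values of $X$ on adjacent arcs then match.

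In a chart where the wall is a graph, extend $X$ as a constant along vertical lines, and join the charts by a partition of unity. The field is Lipschitz and is $C^1$ near all but finitely many wall points. Since $X\cdot n=1$ and $\dv_\parallel X=\kappa+g'$, Eq.~(\ref{YL}) gives Eq.~(\ref{Fexp}) with $M$ as in Eq.~(\ref{Mplane}).

\subsection{Pressure on Convex Walls}

A convex wall may have a dense set of edges, and there need not be a Lipschitz field with $X\cdot n=1$. We use an exact formula instead.

Let $W$ be the convex hull of a standard $d$-dimensional Brownian bridge from $0$ to $0$ of unit duration, scaled by $(2\pi)^{-1/2}$. Brackets $\langle\cdot\rangle$ denote the average over $W$. Write $h_Q(u)=\max_{x\in Q}x\cdot u$ for the support function of $Q$. The maximum of a one-dimensional bridge exceeds $y$ with probability $e^{-2y^2}$, so
\begin{equation}
\langle h_W(u)\rangle=\tfrac14\qquad(|u|=1).
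\label{quarter}
\end{equation}

A loop lies in a convex set exactly when its convex hull does. The Feynman--Kac formula therefore reads
\begin{equation}
\Lambda^dZ=\langle V(K\ominus\Lambda W)\rangle .
\label{FK}
\end{equation}
We claim that, for every convex cavity and every $\beta>0$,
\begin{equation}
\beta\Lambda^dF=\langle A(K\ominus\Lambda W)\rangle,
\label{loop}
\end{equation}
where sets without interior points are assigned zero area.

Suppose first that $K$ is smooth, and apply Eq.~(\ref{FK}) to $K\ominus sB$. By Hadamard's variational formula \cite{Ozawa}, $\partial_sZ=-\beta F$ at $s=0$. On the right-hand side the two erosions commute. For a convex set $Q$, the coarea formula gives
\begin{equation}
V(Q)-V(Q\ominus sB)=\int_0^sA(Q\ominus s'B)\,ds' .
\label{coarea}
\end{equation}
Area is monotone under inclusion of convex sets, so this expression divided by $s$ increases to $A(Q)$ as $s\downarrow0$. Monotone convergence with $Q=K\ominus\Lambda W$ proves Eq.~(\ref{loop}) for smooth $K$.

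For general $K$, choose increasing smooth convex bodies $K_i$ whose interiors exhaust that of $K$. Since $W$ is compact, the interiors of $K_i\ominus\Lambda W$ exhaust that of $K\ominus\Lambda W$. The right-hand side of Eq.~(\ref{loop}) thus converges monotonically. The left-hand side converges by Appendix~\ref{app:cont}, and the claim follows. This limit is taken at fixed $\Lambda$.

Only now do we let $\Lambda\to0$. Appendix~\ref{app:area} shows that
\begin{equation}
\lim_{\Lambda\downarrow0}\frac{\langle A(K)-A(K\ominus\Lambda W)\rangle}{\Lambda}=\frac M4 .
\label{erosion}
\end{equation}
Thus Eq.~(\ref{Fexp}) holds for every convex cavity.

\section{Quantum Ideal Gas Law}\label{sec:igl}

\subsection{IGL for Thermal States}

In the difference $rF/2-U$ the leading terms of Eqs.~(\ref{Uexp}) and (\ref{Fexp}) cancel, leaving
\begin{equation}
\sum_jE_j\delta_je^{-\beta E_j}=\frac{(d-1)A}{8\beta\Lambda^{d-1}}\,[\D+o(1)].
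\label{diff}
\end{equation}
We may divide this by $U\sim dV/(2\beta\Lambda^d)$. We may also integrate it over $(\beta,\infty)$. The power $\beta^{-(d+1)/2}$ is not integrable at zero, so small arguments dominate that integral. The two operations give the following.

\medskip
\noindent\textbf{Result 1.} \emph{For every convex cavity and every piecewise smooth cavity, as $\Lambda\to0$,}
\begin{align}
\frac{PV}{k_BT}&=1+\frac{(d-1)\Lambda}{4r}\,\D+o(\Lambda),\label{eos}\\
\sum_j\delta_je^{-\beta E_j}&=\frac{A}{4\Lambda^{d-1}}\,[\D+o(1)].\label{sumrule}
\end{align}

No property of the classical dynamics has been used. Chaos can reduce the scatter of the $\delta_j$, but their mean is fixed by $V$, $A$ and $M$.

\subsection{IGL for Eigenstates}

The boundary term in Weyl's law has magnitude
\[
N_\partial(E)=\frac{A\,(E/4\pi)^{(d-1)/2}}{4\,\Gamma\big(\frac{d+1}2\big)},
\]
which is $L\sqrt E/4\pi$ in the plane. Its transform $\beta\int_0^\infty N_\partial e^{-\beta E}dE$ equals $A/(4\Lambda^{d-1})$. The left-hand side of Eq.~(\ref{sumrule}) is the same transform of $\sum_{E_j\le E}\delta_j$. Since the transform preserves inequalities,
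\begin{equation}
\limsup_{E\to\infty}\frac1{N_\partial(E)}\sum_{E_j\le E}\delta_j\ \ge\ \D .
\label{count}
\end{equation}
The $\delta_j$ are bounded. So if $\D>0$, there is $c>0$ such that, for arbitrarily large $E$, at least $cE^{(d-1)/2}$ states below $E$ have $P_jV>k_BT_j$.

\subsubsection{IGL for Convex Cavities}

We measure the failure of Eq.~(\ref{tang}) by
\begin{equation}
\eta=\min_{x_0}\frac1A\oint\Big|1-\frac{(x-x_0)\cdot n}{r}\Big| .
\end{equation}
It vanishes exactly for tangential cavities. In Appendix~\ref{app:def} we prove that every convex cavity satisfies
\begin{equation}
\D\ \ge\ c_d\,\eta^2,
\label{stab}
\end{equation}
with $c_d>0$ depending only on the dimension. This yields the classification.

\medskip
\noindent\textbf{Result 2.} \emph{For a convex cavity in any dimension $d\ge2$, the following are equivalent.}
\begin{enumerate}
\item[(a)] \emph{Every eigenstate obeys $PV=k_BT$.}
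\item[(b)] \emph{In some orthonormal eigenbasis, the number of states with $E_j\le E$ and $P_jV>k_BT_j$ is $o(E^{(d-1)/2})$.}
\item[(c)] $\D=0$.
\item[(d)] \emph{The cavity is circumscribed about a ball.}
\end{enumerate}
\emph{In every other convex cavity, the Gibbs state has $PV>k_BT$ at all sufficiently high temperatures.}
\medskip

Indeed, (a) trivially implies (b). Since $\D\ge0$, Eq.~(\ref{count}) shows that (b) implies (c). Equation~(\ref{stab}) leads from (c) to (d), and Eq.~(\ref{virial}) from (d) to (a). The last assertion follows from Eqs.~(\ref{eos}) and (\ref{stab}).

\subsubsection{IGL for Nonconvex Cavities}

For a piecewise smooth planar billiard with $\nu$ holes, put $\theta_i=\pi-\alpha_i$. The Gauss--Bonnet theorem turns Eq.~(\ref{Mplane}) into
\[
M=2\pi(1-\nu)+\sum_i\Big(2\tan\frac{\theta_i}2-\theta_i\Big).
\]
If all $\alpha_i\ge\pi$, each term of the sum is nonpositive, so $\D\ge1-4\pi S/L^2$. By the isoperimetric inequality, $\D>0$ unless the billiard is a disc.

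For a smooth cavity in three dimensions we use the standard expansion
\[
\Lambda^3Z=V-\frac{\Lambda}4A+\frac{\Lambda^2}{12\pi}M+O(\Lambda^3),
\]
which may be differentiated term by term in $\beta$ and along smooth families of smooth cavities \cite{Gilkey,Ozawa}. Displace the wall outward by $s$. Then $\partial_sV=A$, $\partial_sA=M$ and $\partial_sM=2\oint\kappa_1\kappa_2$, with $\kappa_1,\kappa_2$ the principal curvatures. For a connected wall, Gauss--Bonnet gives $\partial_sM\le8\pi$.

If every eigenstate obeys the IGL, then $rF=2U$, that is, $r\,\partial_sZ=-\Lambda\,\partial_\Lambda Z$ at $s=0$. Comparing the coefficients of $\Lambda^{-2}$ and $\Lambda^{-1}$ gives $rM=2A$ and $r\,\partial_sM=M$. Hence $A\le4\pi r^2$, or $A^3\le36\pi V^2$. The isoperimetric inequality forces the cavity to be a ball. We have shown:

\medskip
\noindent\textbf{Result 3.} \emph{Among piecewise smooth planar billiards with no interior angle below $\pi$, only the disc satisfies (a), or even (b). Among three-dimensional cavities with a smooth connected wall, only the ball satisfies (a).}

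\subsection{IGL for Rectangular, Stadium and Sinai Billiards}

A rectangle with sides $a$ and $b$ has $M=8$, $r=ab/(a+b)$ and
\[
\D=\Big(\frac{a-b}{a+b}\Big)^2=\eta^2 .
\]
The exponent in Eq.~(\ref{stab}) therefore cannot be lowered.

The rectangle also checks Eq.~(\ref{eos}). A product eigenstate with energies $E_a$ and $E_b$ along the two sides has
\[
E\delta=\frac{b-a}{a+b}\,(E_a-E_b).
\]
Up to exponentially small terms, an interval has partition function $a/\Lambda-1/2$. The thermal mean of $\beta E_a$ is thus $1/2+\Lambda/4a+O(\Lambda^2)$, and
\[
\frac{PS}{k_BT}-1=\frac{\Lambda\,(a-b)^2}{4ab(a+b)}+O(\Lambda^2),
\]
in agreement with Eq.~(\ref{eos}).

A stadium with straight sides $L_s$ and radius $R$ has $M=2\pi$ and
\[
\D=\Big(\frac{L_s}{L_s+\pi R}\Big)^2 .
\]
The quarter stadium, with all its walls hard and included in the average, has $M=6+\pi/2$ and
\[
L^2\D=4L_s^2+(4-\pi)R(R-L_s)>0 .
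\]
This stays positive at $L_s=0$, because a quarter disc is not tangential. The average validity of the IGL seen in Ref.~\cite{Rivas} is thus the leading order of Eq.~(\ref{eos}), and the next order is an excess.

A Sinai billiard, a square of side $a$ with an interior disc removed, has $M=8-2\pi$. Here $2SM<16a^2<L^2$, so again $\D>0$ and Eq.~(\ref{count}) applies.

\subsection{Anisotropy and the sign of the deviation}

The anisotropy index of Ref.~\cite{Rivas} is $1-I_-/I_+$, with $I_\pm$ the principal moments of inertia. It does not decide whether the IGL holds. It approaches one for thin triangles, where the law is exact. It vanishes for a square with slightly rounded corners, where the law fails by Result~2.

The positive sign in Result~2 does not extend to all temperatures. At low temperature the deviation tends to $\delta_1$, whose sign is related to the behavior of $SE_1$ along parallel bodies, a question discussed by Ftouhi \cite{Ftouhi}. The following argument shows that both signs occur.

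Let $K$ be the convex hull of the unit disc and an outside point. Add $\epsilon f$ to its support function, where $f$ is smooth and supported inside the range of normals of the circular arc. For small $|\epsilon|$ this gives a convex billiard with $x\cdot n=1+\epsilon f(n)$. By Eq.~(\ref{virial}),
\[
1+\delta_1=\frac{1+\epsilon\bar f}{1+\epsilon\tilde f},
\]
where $\bar f$ and $\tilde f$ are the wall averages of $f$ with weights $1$ and $|\partial_n\varphi_1|^2$. Both are continuous in $\epsilon$ by Appendix~\ref{app:cont}.

Suppose they agreed at $\epsilon=0$ for every $f$. Then $\partial_n\varphi_1$ would be constant on the arc. The angular derivative of $\varphi_1$ would have zero Cauchy data there, and would vanish identically by unique continuation. So $\varphi_1$ would vanish on the part of the unit circle inside $K$, contradicting its positivity. Hence for some $f$, $\delta_1$ changes sign with $\epsilon$.

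\section{Conclusions}\label{sec:con}

Among convex cavities, the quantum IGL is exact precisely for those circumscribed about a ball. All others show an excess pressure at high temperature, given to leading order by Eq.~(\ref{eos}). The excess depends on three geometric numbers and is the same for regular and chaotic motion. It cannot be carried by fewer than order $E^{(d-1)/2}$ eigenstates.

Two questions remain open. First, for nonconvex billiards with outward corners, Result~1 shows that $\D=0$ is necessary for the exact law, but we have not shown that the exact law implies Eq.~(\ref{tang}). Second, Eq.~(\ref{count}) bounds the number of deviating states only along a sequence of energies, and the true number may be of the full order $E^{d/2}$, as it is in nonsquare rectangles.

\appendix

\section{Young--Laplace law for Lipschitz walls}\label{app:YL}

We prove Eq.~(\ref{YL}). Let $p_\beta(x,y)=\sum_je^{-\beta E_j}\varphi_j(x)\varphi_j(y)$ be the heat kernel, and define
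\begin{align*}
\Pi=\beta\Lambda^d\sum_je^{-\beta E_j}\big[&2\nabla\varphi_j\otimes\nabla\varphi_j\\
&+(E_j\varphi_j^2-|\nabla\varphi_j|^2)I\big].
\end{align*}
Equivalently,
\[
\frac{\Pi}{\beta\Lambda^d}=2\nabla_x\otimes\nabla_y\,p_\beta\big|_{y=x}-\frac I2\,\nabla^2[p_\beta(x,x)].
\]
Summing Eq.~(\ref{rellich}) gives
\begin{equation}
\beta\Lambda^d\oint q\,X\!\cdot n-\oint X\!\cdot n=\int_\Omega(\Pi-I):\nabla X .
\label{A1}
\end{equation}
Let $z(x)$ be the distance to the wall. The free kernel $p^0_\beta=\Lambda^{-d}e^{-|x-y|^2/4\beta}$ gives $\Pi=I$. In a half-space, with $\zeta=z/\Lambda$ and $G(\zeta)=e^{-4\pi\zeta^2}$, the method of images gives
\begin{align}
\Lambda^dp_\beta(x,x)&=1-G(\zeta),\nonumber\\
\Pi-I&=\Big(\frac{G''}{8\pi}-G\Big)(I-n\otimes n).
\label{A2}
\end{align}
The scalar factor in the last line has integral $-1/4$ over $\zeta>0$. Fix a small $\epsilon>0$ and split the integral in Eq.~(\ref{A1}) at $z=\epsilon\Lambda$.

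\emph{The region $z\ge\epsilon\Lambda$.} For both arguments within $z/2$ of $x$, the exit probability of a Brownian bridge gives $0\le p_b^0-p_b\le Cb^{-d/2}e^{-cz^2/b}$ for all $b>0$. This difference solves the heat equation $2\partial_b=\nabla_x^2+\nabla_y^2$. Interior derivative estimates on the scale $\epsilon\Lambda$ then yield
\begin{equation}
|\Pi-I|\le C_\epsilon\,e^{-c'z^2/\Lambda^2}.
\label{A3}
\end{equation}
Only a neighborhood of the wall contributes. Cover it by finitely many Lipschitz charts with a partition of unity. In a chart write $x=x'+\Lambda ye$, with $x'$ on the wall, $e$ a fixed inward unit vector and $y>0$. Then $dx=\Lambda|e\cdot n|\,dy\,dA(x')$, and $z$ is comparable to $\Lambda y$.

At almost every $x'$ the wall has a tangent plane. In any fixed ball, the rescaled domain $(\Omega-x')/\Lambda$ then lies between two parallel half-spaces whose separation tends to zero. By domain monotonicity and the same exit estimate, the rescaled kernel converges to that of the half-space. Its derivatives converge at interior points by the interior estimates.

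Hence, for fixed $y$, both quantities in Eq.~(\ref{A2}) converge to their half-space values at $\zeta=y|e\cdot n|$. Also $\nabla X(x)\to\nabla X(x')$. Dominated convergence, justified by Eq.~(\ref{A3}), gives
\[
\frac1\Lambda\int_{z\ge\epsilon\Lambda}\!(\Pi-I):\nabla X\to\int_\epsilon^\infty\!\Big(\frac{G''}{8\pi}-G\Big)\oint\dv_\parallel X .
\]

\emph{The region $z<\epsilon\Lambda$.} Test the eigenvalue equation with $\chi^2\varphi_j$, where $\chi$ falls linearly from $1$ at $z=\epsilon\Lambda$ to $0$ at $z=2\epsilon\Lambda$. This gives
\[
\int_{z<\epsilon\Lambda}|\nabla\varphi_j|^2\le\Big(2E_j+\frac4{\epsilon^2\Lambda^2}\Big)\int_{z<2\epsilon\Lambda}\varphi_j^2 .
\]
Since $\beta Ee^{-\beta E}\le e^{-\beta E/2}$ and $p\le p^0$, the sum $\beta\Lambda^d\sum_jE_je^{-\beta E_j}\varphi_j^2$ is uniformly bounded. The layer has volume $O(\epsilon\Lambda)$. Therefore
\[
\frac1\Lambda\int_{z<\epsilon\Lambda}|\Pi-I|\le C\epsilon+\frac{C}{\epsilon^2\Lambda}\int_{z<2\epsilon\Lambda}\Lambda^dp_\beta(x,x).
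\]
The last integrand is at most $1$. By the pointwise convergence above, the last term tends to $CA\epsilon^{-2}\int_0^{2\epsilon}(1-G)=O(\epsilon)$. Letting first $\Lambda\to0$ and then $\epsilon\to0$ proves Eq.~(\ref{YL}).

\section{Continuity of the pressure}\label{app:cont}

Let convex bodies $K_i$ converge to $K$ in the Hausdorff distance, with the origin inside $K$. Then $(1-\epsilon_i)K\subset K_i\subset(1+\epsilon_i)K$ with $\epsilon_i\to0$. Hence $E_j(K_i)/E_j(K)\to1$ uniformly in $j$.

Extend the eigenfunctions by zero. Along a subsequence, each converges weakly in $H^1$ and strongly in $L^2$. The limits are orthonormal Dirichlet eigenfunctions of $K$ with eigenvalues $E_j(K)$, so they form a basis. The energies converge, so the convergence is strong in $H^1$. By Eq.~(\ref{rellich}), $\oint X\cdot n\,|\partial_n\varphi_j|^2$ converges for every smooth $X$.

Comparison with the supporting half-space at the nearest wall point gives
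\[
e^{-\beta E_j}\varphi_j(x)^2\le p_\beta(x,x)\le\Lambda^{-d}z^2/\beta .
\]
Taking $\beta=1/E_j$, we find $|\partial_n\varphi_j|^2\le C_dE_j^{1+d/2}$ in every convex cavity.

Let $f$ be continuous on the unit sphere. Choose a smooth $X$ with $\oint_{\partial K}|f(n)-X\cdot n|<\epsilon$. The same inequality holds on $\partial K_i$ for large $i$, because wall integrals of continuous functions of $(x,n)$ depend continuously on the convex body \cite[Sec.~4.2]{Schneider}. With the uniform bound, it follows that $\oint f(n)|\partial_n\varphi_j|^2$ converges for each $j$.

The same bound allows us to sum over $j$ with weights $e^{-\beta E_j}$, so $F(K_i)\to F(K)$. This limit, and the limit for $j=1$, do not depend on the subsequence.

\section{Area of an eroded convex body}\label{app:area}

We prove Eq.~(\ref{erosion}). For now, let $W$ be any compact convex set with $0\in W\subset R_WB$, and put $K_\tau=K\ominus\tau W$. Choose the origin so that $\rho B\subset K$ with $\rho>0$. Then $K_\tau\supset(1-\tau R_W/\rho)K$ whenever $\tau R_W<\rho$. Hence, for all $\tau>0$,
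\begin{equation}
0\le\frac{A(K)-A(K_\tau)}\tau\le\frac{(d-1)A\,R_W}{\rho}.
\label{C1}
\end{equation}
For small $\tau$ define the continuous functions
\[
g_\tau=(h_K-h_{K_\tau})/\tau\ \ge0 .
\]
Convexity gives $(1-\theta)K+\theta K_\tau\subset K_{\theta\tau}$ for $0<\theta<1$, so $g_{\theta\tau}\le g_\tau$. Thus $g_\tau$ decreases to a limit $g^W$ as $\tau\downarrow0$.

\emph{The derivative of the area.} We use mixed volumes and mixed area measures \cite[Sec.~5.1]{Schneider}, related by
\[
d\,V(Q_1,\dots,Q_d)=\int h_{Q_1}\,dS(Q_2,\dots,Q_d).
\]
Here $K[i]$ will mean $i$ copies of $K$, so that $A(K)=d\,V(K[d-1],B)$. Let $\mu=S(K[d-2],B)$. Replacing $K$ by $K_\tau$ one argument at a time,
\[
\frac{A(K)-A(K_\tau)}\tau=\sum_{i=0}^{d-2}\int g_\tau\,d\mu_{i,\tau},
\]
where $\mu_{i,\tau}=S(K[i],K_\tau[d-2-i],B)$. These positive measures converge weakly to $\mu$. For fixed $\sigma$ and $\tau<\sigma$ we have $g_\tau\le g_\sigma$, so the upper limit of the quotient is at most $(d-1)\int g_\sigma\,d\mu$. We then let $\sigma\downarrow0$.

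For the lower limit we use a standard consequence of the Aleksandrov--Fenchel inequality \cite[Sec.~7.4]{Schneider},
\begin{align*}
&V(K[d-2],K_\tau,B)^{d-1}\\
&\qquad\ge V(K[d-1],B)^{d-2}\,V(K_\tau[d-1],B).
\end{align*}
It reads $(A-\tau\int g_\tau\,d\mu)^{d-1}\ge A^{d-2}A(K_\tau)$. Expanding in $\tau$ gives the matching bound. Therefore
\begin{equation}
\lim_{\tau\downarrow0}\frac{A(K)-A(K_\tau)}\tau=(d-1)\int g^W d\mu .
\label{C2}
\end{equation}
In particular $M$ exists and equals $(d-1)\int g^Bd\mu$.

\emph{The limit $g^W$.} The body $K_\tau$ consists of the points with $x\cdot v\le(h_K-\tau h_W)(v)$ for all $v$. Its support function is the convex envelope of $h_K-\tau h_W$. By Carath\'eodory's theorem,
\[
g_\tau(u)=\max\Big\{\sum_ih_W(v_i)-\frac{\sum_ih_K(v_i)-h_K(u)}{\tau}\Big\},
\]
the maximum being over $v_1+\dots+v_{d+1}=u$. For small $\tau$ we have $(h_K-\tau h_W)(v)\ge\rho|v|/2$, so the maximizers stay bounded. The numerator of the fraction is nonnegative, and at a maximizer it must be $O(\tau)$. By compactness,
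\[
g^W(u)=\max\sum_ih_W(v_i),
\]
now subject to $\sum_iv_i=u$ and $\sum_ih_K(v_i)=h_K(u)$.

Let $u$ belong to the normal cone $N(x)=\{v:h_K(v)=x\cdot v\}$ at a wall point $x$. The second constraint says precisely that every $v_i$ lies in $N(x)$. If $N(x)$ is a ray, then $g^W(u)=h_W(u)$.

If $N(x)$ is two-dimensional, it is spanned by two unit vectors $u_1,u_2$, since it contains no line. Write $u=a_1u_1+a_2u_2$ with $a_1,a_2\ge0$. Splitting each $v_i$ along $u_1$ and $u_2$ cannot decrease the sum, because $h_W$ is sublinear. Hence
\begin{equation}
g^W(u)=a_1h_W(u_1)+a_2h_W(u_2).
\label{C3}
\end{equation}
In both cases $g^W(u)$ is linear in $h_W$, with coefficients that depend only on $K$ and $u$.

These two cases cover $\mu$-almost every $u$. This is clear for $d=2$. For $d\ge3$ we use three facts from Ref.~\cite[Secs.~2.2, 4.2 and 4.5]{Schneider}:
\begin{enumerate}
\item[(i)] $\mu$ is the $u$-marginal of the support measure $\Theta_{d-2}(K,\cdot)$, which is carried by pairs $(x,u)$ with $u\in N(x)$.
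\item[(ii)] The $x$-marginal of that measure vanishes on sets of zero $(d-2)$-dimensional Hausdorff measure.
\item[(iii)] The points with $\dim N(x)\ge3$ form a set of Hausdorff dimension at most $d-3$.
\end{enumerate}

\emph{The average.} Now let $W$ be the Brownian hull. Linearity and Eq.~(\ref{quarter}) give $\langle g^W(u)\rangle=g^B(u)/4$ for $\mu$-almost every $u$. Since $\langle R_W\rangle<\infty$, Eq.~(\ref{C1}) allows us to average Eq.~(\ref{C2}) by dominated convergence. Fubini's theorem then gives Eq.~(\ref{erosion}).

\section{Lower bound for the deficit}\label{app:def}

We prove Eq.~(\ref{stab}). For convex bodies $K,Q$ let $\lambda=[V(K)/V(Q)]^{1/d}$ and
\[
\gamma(K,Q)=\min_y\frac{V\big(K\,\triangle\,(y+\lambda Q)\big)}{V(K)},
\]
where $\triangle$ is the symmetric difference. By the theorem of Ref.~\cite{FMP}, there is a constant $C_d$ such that, if the two volumes differ by at most a factor of $2$,
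\begin{equation}
\frac{V(K+Q)^{1/d}}{V(K)^{1/d}+V(Q)^{1/d}}\ge1+\frac{\gamma(K,Q)^2}{C_d}.
\label{D1}
\end{equation}

In this appendix $K_s=K\ominus sB$ and $\gamma_s=\gamma(K,K_s)$. Equations~(\ref{Mconv}) and (\ref{coarea}) give $V(K_s)=V-As+Ms^2/2+o(s^2)$. Therefore $f(s)=[V(K_s)/V]^{1/d}$ satisfies
\[
f(s)=1-\frac sr-\frac{(d-1)\D}{2r^2}\,s^2+o(s^2).
\]
Since $(K+K_s)/2\subset K_{s/2}$, Eq.~(\ref{D1}) yields
\[
f(s/2)\ge\tfrac12[1+f(s)]\,(1+\gamma_s^2/C_d).
\]
Inserting the expansion of $f$,
\begin{equation}
\limsup_{s\downarrow0}\frac{\gamma_s^2}{s^2}\le\frac{C_d(d-1)}{8r^2}\,\D .
\label{D2}
\end{equation}

It remains to bound $\gamma_s/s$ from below. Let $Q_s=y_s+\lambda_sK_s$ be an optimal translate, with $\lambda_s=1/f(s)=1+s/r+O(s^2)$. Since $(1-s/\rho)K\subset K_s\subset K$, both $K\triangle\lambda_sK_s$ and $K\triangle Q_s$ have volume $O(s)$. So does $K\triangle(y_s+K)$, and comparing barycenters gives $y_s=O(s)$. Pass to a sequence $s\to0$ along which $y_s/s$ converges, and call the limit $-x_0/r$.

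Let $\chi$ be smooth with $|\chi|\le1$. A change of variables gives
\[
\int_{Q_s}\chi=\int_{K_s}\chi+\frac sr\int_K\dv[(x-x_0)\chi]+o(s).
\]
The coarea formula and the continuity of wall integrals give $\int_{K\setminus K_s}\chi=s\oint\chi+o(s)$. Hence
\begin{align*}
V\gamma_s&\ge\int_K\chi-\int_{Q_s}\chi\\
&=s\oint\chi\Big[1-\frac{(x-x_0)\cdot n}r\Big]+o(s).
\end{align*}
Divide by $s$, let $s\to0$ along the sequence, and take the supremum over $\chi$. This shows $\limsup\gamma_s/s\ge A\eta/V=d\eta/r$. Together with Eq.~(\ref{D2}),
\[
\D\ge\frac{8d^2}{(d-1)C_d}\,\eta^2,
\]
which is Eq.~(\ref{stab}).

\end{document}
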